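# R-MERGE: Deterministic Merging of Quantum Data Segments with Optimal Feed-Forward

Claude

*Autonomous unpublished manuscript*

## Abstract

A large dataset can be amplitude encoded by preparing $M$ segments of $n$ qubits separately and merging them. The Q-MERGE protocol does this from one copy of each segment, but it relies on post-selection and has depth linear in $M$. We introduce R-MERGE, which uses the same inputs, needs no post-selection, and has guarantees for every dataset. Its exact form uses $O(Mn)$ gates in depth $O(n+\log M)$. With $R$ rounds of feed-forward it reaches infidelity $\epsilon$ using

$$\mathrm{poly}(n)\cdot\min\left\{\epsilon^{-2/(R(R+1))},\ 2^{n/(R+1)}\right\}$$

gates per segment. The exponent quadratic in $R$ comes from a coherent reserve of amplitude, which later rounds use to repair the errors of earlier ones. We prove that no single-copy protocol improves this cost by more than a polynomial in $n$, even for two segments. Exact merging at polynomial cost therefore takes $\Theta(n/\log n)$ rounds, while infidelity $2^{-n}$ takes only $\Theta(\sqrt{n/\log n})$.

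## I. Introduction

Loading classical data into amplitudes can cost more than the quantum algorithm that uses it [1], and a generic state requires exponentially many gates [2, 3]. Structure is easier to exploit in small pieces of a dataset than in the whole. This suggests preparing the pieces separately and then merging them.

Butterworth, Renders and Wang [4] proposed Q-MERGE for this purpose. It swaps the indexed segment into a storage register and measures the preparation registers. The measurement distorts the segment weights, and these are restored by post-selection. Without preconditioning, equally weighted basis-state segments give success probability $2^{-n}$. Preconditioning helps numerically, but no general guarantee is known.

Two deterministic alternatives exist. Nmaju, Speirits and Croke [5], building on Araujo et al. [6], merge segments in pairs and remove the leftover register by adaptive measurements. Along a binary tree this takes $\Theta(m(n+m))$ rounds, where $m=\log M$. QU-MERGE [7] is unitary, but it replaces each preparation circuit by a controlled one, so it cannot act on copies supplied by another device.

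Some classical knowledge of the segments is necessary, because unknown states cannot be superposed [8]. Round hierarchies are known for other tasks, such as discrimination by single-qubit measurements [9]. To our knowledge, the amount of feed-forward needed for merging has not been determined.

We determine it with a protocol called R-MERGE (Reserve MERGE) and a matching lower bound. The exact form of R-MERGE applies a known measurement to all segments at once. The new ingredients are the reserve, which makes the error fall exponentially in the *square* of the number of rounds, and a lower bound that holds for arbitrary quantum operations.

## II. Methods

Let $M=2^m$ and $N=2^n$, with $n\ge2$ and logarithms to base 2. The target is

$$|\Psi\rangle=\sum_{i=0}^{M-1}\sigma_i|\psi_i\rangle_S|i\rangle_I,\qquad p_i=\sigma_i^2>0,\qquad \sum_ip_i=1 .$$

As in Ref. [4], register $A_i$ holds one copy of $|\psi_i\rangle$, and a classical controller knows the vectors $\psi_i$ and the weights.

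An *$R$-round merge* consists of $R+1$ circuits separated by $R$ layers of computational-basis measurements. The controller chooses each circuit from the data and the earlier outcomes. We allow ancillas and arbitrary one- and two-qubit gates with all-to-all connectivity.

*Size* counts gates and measurements. Size and depth exclude the segment preparation and the classical computation. The infidelity is $1-\langle\Psi|\rho|\Psi\rangle$, where $\rho$ is the output averaged over outcomes. The symbols $c$ and $C$ denote positive absolute constants that may change between lines.

### A. Exact merging by balanced measurements

Call a measurement *balanced* for two states if it gives them the same outcome distribution. The following fact goes back to Walgate et al. [10]. Versions of it are used for pairwise merging in Ref. [5] and for certification in Ref. [11]. Swapping with a state of matching statistics also appears in Ref. [12].

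**Lemma 1.** For any two states, a balanced basis measurement of their first $b$ qubits can be made in one round, with size $O(2^b)$ and depth $O(b^2)$.

*Proof.* Measure the first qubit along an axis orthogonal to the difference of its two Bloch vectors. Each outcome is then equally likely for the two states. For each outcome, repeat with the two conditional states. The basis change on each qubit depends only on the preceding qubits, so it can be applied as a multiplexed gate (Appendix A) before all $b$ are measured. ∎

Suppose a register of at most $b$ qubits holds one of two known unit vectors, according to a flag qubit. A flag-controlled inverse state preparation maps both vectors, phases included, to $|0\cdots0\rangle$ at the same cost (Appendix A). We call this *clearing* the register.

**Proposition 1.** For $1\le b\le n$ there is an exact merge with $\lceil n/b\rceil-1$ rounds, size $O(Mn2^b/b)$ and depth $O(m+nb)$.

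*Proof.* Prepare $\sum_i\sigma_i|i\rangle_I$ and $|0^n\rangle_S$, and swap $A_i$ with $S$ on branch $i$. This SELECT-SWAP gives

$$\sum_i\sigma_i|\psi_i\rangle_S|i\rangle_I\,|0^n\rangle_{A_i}\bigotimes_{k\ne i}|\psi_k\rangle_{A_k}.$$

Each $A_k$ holds one of two known unit vectors, according to whether $i=k$. Measure $b$ qubits of every $A_k$ in a basis balanced for its two vectors. All branches are multiplied by the same positive number, and each register again holds one of two known unit vectors. Repeat until at most $b$ qubits remain, and clear them. The result is $|\Psi\rangle$ for every outcome. The routing has size $O(Mn)$ and depth $O(m+\log n)$ by Appendix A. ∎

### B. Reducing the number of rounds with a reserve

Most qubits can be measured in a single round if the balance need only be approximate.

**Lemma 2.** For any two $n$-qubit states and any $\ell\le n$, there is a *flattening* circuit of size $O(n^3)$ and depth $O(\log^2n)$ with the following property. After it is applied to either state, every outcome on the first $n-\ell$ qubits has probability $2^{\ell-n}(1+x)$ with $|x|\le56n\,2^{-\ell/2}$.

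The proof is in Appendix B. It uses the randomised Hadamard transform [13], in the spirit of metric uncertainty relations [14]. Flattening is also the aim of the preconditioner of Ref. [4]. Here it is applied after the swap and is never undone.

Suppose we flatten, leave $Rb$ qubits unmeasured, and remove those with Lemma 1 and a final clearing. This gives infidelity $O(n^22^{-Rb})$. To do better, we keep a small amplitude on branches in which *two* segments survive. Once the weight errors are known, we choose which of the two to erase so as to cancel those errors. Erasing this reserve creates new errors, but they are only a small fraction of the reserve, so the correction can be repeated.

The reserve lives on the edges of a sparse graph on the segments. Every weighted graph on $M$ vertices has a reweighted subgraph with $O(M)$ edges that preserves all cuts within a factor of two [15]. Apply this to the complete graph with weights $p_ip_k$. We obtain edge weights $w_e$ such that, for every vertex set $X$,

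$$\tfrac12\,p(X)p(X^c)\le w(\partial X)\le p(X)p(X^c). \tag{1}$$

In particular, $\sum_{e\ni i}w_e\le p_i$.

Given $1\le R\le n$ and $0<\epsilon\le1/2$, set

$$\gamma=\epsilon^{1/(R(R+1))},\qquad b=\left\lceil2\log(2^{18}n/\gamma)\right\rceil,$$

$$\ell_j=\min\{n,(R-j+1)b\},\qquad \delta_j=2^{-9}\gamma^{R-j+1}.$$

Put $\mu_0=1$, $\mu_j=128\delta_j\mu_{j-1}$ for $1\le j<R$, and $\mu_R=0$. Thus $\mu_j\le\mu_{j-1}/4$.

| Register | Role |
|---|---|
| $A_k$ | Holds segment $k$ on the branches that keep it |
| $B_{j,k}$, $1\le j\le R$ | Starts in $\lvert0^n\rangle$ and receives segment $k$ if its erasure begins in round $j$ |
| Labels | One qubit per branch, exactly one of which is on |

A *settled* label keeps one segment. A *reserve* label $e=\{i,k\}$ keeps two. The *weight* of a label is its squared amplitude.

**Algorithm 1: R-MERGE with $R$ rounds**

1. Give each reserve label $e$ weight $\mu_1w_e$. Give one settled label for each $i$ weight $p_i-\frac12\mu_1\sum_{e\ni i}w_e$. On each branch, move every segment $k$ that is not kept into $B_{1,k}$.
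2. For $j=1,\dots,R$:
   - If $j\ge2$, split each reserve label $e=\{i,k\}$, of current weight $\rho_e$. Leave it weight $\mu_jw_e$, and create settled labels for $i$ and $k$ with weights $\frac12(\rho_e-\mu_jw_e)\pm f_e$. The flow $f$ is chosen in the proof below. On the new label for $i$, move segment $k$ into $B_{j,k}$, and symmetrically.
   - For every $k$, flatten $B_{j,k}$ for the pair $(\psi_k,|0^n\rangle)$ and measure all but $\ell_j$ of its qubits.
   - In the same round, make a balanced measurement of $b$ more qubits of each $B_{j',k}$ with $j'<j$, or of all that remain if fewer.
3. Clear every $B_{j,k}$. For each $i$, rotate the settled labels for $i$ into a single label. Move the surviving segment to $S$ and convert the label to binary.

**Proposition 2.** For every sequence of outcomes, Algorithm 1 has infidelity at most $\epsilon$.

*Proof.* At all times, the unmeasured part of $B_{j,k}$ holds one of two known unit vectors, according to a flag determined by the label. We absorb phases into these vectors, so the label amplitudes are nonnegative. Balanced measurements leave the relative weights unchanged. Only the flattened measurements need analysis.

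*Effect of one round.* Let $t_{j,k}$ be the ratio of the probabilities of the observed outcome on $B_{j,k}$ for $\psi_k$ and for $|0^n\rangle$. If $\ell_j=n$, nothing is measured and $t_{j,k}=1$. Otherwise the relative error in Lemma 2 is at most $\delta_j/8$, so

$$t_{j,k}^{\pm1}\in\left[\frac{1-\delta_j/8}{1+\delta_j/8},\ \frac{1+\delta_j/8}{1-\delta_j/8}\right].$$

We use unnormalised weights and discard factors common to all labels. In round 1, a label acquires a factor $t_{1,k}^{-1}$ for each segment $k$ it keeps. In round $j\ge2$, only the newly settled labels change, each by one factor $t_{j,k}$. In both cases the total factor lies in $[1-\delta_j,1+\delta_j]$.

*The invariant.* Define the share $x_i$ as the weight of the settled labels for $i$, plus half the weight of the reserve labels containing $i$. Let $Z_j$ be the total weight after round $j$, with $Z_0=1$. We claim that the flows can be chosen so that $x_i=Z_{j-1}p_i$ immediately before measurement $j$. This holds for $j=1$ by step 1.

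Assume it holds up to round $j$. Reserve weights change under measurement only in round 1, so after round $j$,

$$\tfrac12\mu_jw_e\le\rho_e\le2\mu_jw_e.$$

The part of $x_i$ affected by round $j$ is at most $2\mu_{j-1}p_i$. For $j=1$ this is immediate. For $j\ge2$, that part was drawn from the reserve at $i$, whose weight was at most $2\mu_{j-1}\sum_{e\ni i}w_e$.

Hence $|x_i-Z_{j-1}p_i|\le2\delta_j\mu_{j-1}p_i$ after the round. Summing over $i$ gives $|Z_j-Z_{j-1}|\le2\delta_j\mu_{j-1}$. The deficits $y_i=Z_jp_i-x_i$ therefore satisfy

$$\sum_iy_i=0,\qquad |y_i|\le4\delta_j\mu_{j-1}p_i. \tag{2}$$

*Repairing the deficits.* Let $j<R$. By Eqs. (1) and (2), every vertex set $X$ satisfies

$$\Big|\sum_{i\in X}y_i\Big|\le4\delta_j\mu_{j-1}\min\{p(X),p(X^c)\}\le16\delta_j\mu_{j-1}w(\partial X)=\tfrac18\mu_jw(\partial X).$$

Demands summing to zero can be routed whenever no cut has more net demand than capacity [16]. So there is a flow with net inflow $y_i$ at each $i$ and $|f_e|\le\mu_jw_e/8$.

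The next split has nonnegative weights, since $\frac12(\rho_e-\mu_{j+1}w_e)\ge\mu_jw_e/8$. It changes $x_i$ by exactly $y_i$, which proves the claim for $j+1$.

*The output.* After round $R$ the reserve is empty, and each $B_{j,k}$ has at most $b$ unmeasured qubits. Once these are cleared, the settled labels for $i$ have identical contents in all other registers. Step 3 therefore produces $\sum_i\sqrt{x_i/Z_R}\,|\psi_i\rangle|i\rangle$.

We have $Z_R\ge1-\sum_j2\delta_j\mu_{j-1}\ge1/2$ and

$$4\delta_R\mu_{R-1}\le2^{-7}\gamma^{1+2+\dots+R}=2^{-7}\sqrt\epsilon .$$

By Eq. (2), $x_i/Z_R=p_i(1+z_i)$ with $|z_i|\le\sqrt\epsilon$. The infidelity is at most the squared distance to $|\Psi\rangle$, which is $\sum_ip_i(\sqrt{1+z_i}-1)^2\le\epsilon$. ∎

## III. Complexity Analysis

### A. Parallel circuit design

Algorithm 1 uses $O(MR)$ labels. Each split is a pair of two-qubit rotations. The initial preparation and final fusion of the labels are trees of such rotations.

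The flag of $B_{j,k}$ is a parity of label qubits, complemented when $j=1$, and each label enters at most three flags. All flags can therefore be computed and uncomputed with size $O(MR)$ and depth $O(\log(MR))$.

Each of the $MR$ erasure registers undergoes one move, one flattening, and at most $R$ operations of size $O(2^b)=O(n^2/\gamma^2)$. Since $R\le n$, the totals are

$$\text{size }O\!\left(MRn^3\epsilon^{-2/(R(R+1))}\right),\qquad \text{depth }O\!\left(R(m+b^2)\right), \tag{3}$$

where $b=O(\log n+R^{-2}\log(1/\epsilon))$.

The controller never handles the joint state. For Algorithm 1 it needs $N\,\mathrm{poly}(n)$ expected arithmetic operations per segment, plus graph computations polynomial in $M$ and $R$. For Proposition 1 with $b=1$ it needs $O(N)$ operations per segment. This falls to $O(n\chi^2)$ for a canonical matrix product state of bond dimension $\chi$, because each step uses only a one-qubit marginal.

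### B. Compact circuit design

The exact protocol also runs with $\tilde M=2^k\le M$ reusable registers. Process the segments in batches of $\tilde M$. On the branches of the current batch, $S$ is still empty. On all other branches the SELECT-SWAP acts trivially. The proof of Proposition 1 therefore applies to each batch.

An $m$-qubit state can be prepared with $a$ ancillas in depth $O(m+2^m/(m+a))$ [3]. Unary iteration [17] supplies all batch flags with $O(M/\tilde M+m)$ gates. For $b=1$ and segment circuits of depth $d$, the whole preparation uses $O(n\tilde M+m)$ qubits and has depth

$$\frac{M}{\tilde M}\left[d+O(n+\log\tilde M)\right].$$

## IV. Results

### A. Optimality

The lower bound holds in a more permissive model. The controller sends $R+1$ messages of $s$ bits each. The processor responds to each message with an arbitrary quantum operation, and learns about the data only through its copies and these messages. After each of the first $R$ operations it reports an outcome from an arbitrary finite set. Both parties have unlimited computing power and may share randomness.

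Write

$$\Gamma(n,R,\epsilon)=\min\left\{\epsilon^{-2/(R(R+1))},\ 2^{n/(R+1)}\right\},$$

where the first term is infinite for $\epsilon=0$.

**Proposition 3.** Let $R\ge1$ and $0<\epsilon\le1/2$. If such a protocol merges every pair of equally weighted $n$-qubit segments with infidelity at most $\epsilon$, then

$$\big(Rs+\log(1/\epsilon)\big)\log(1/\epsilon)\ge c\,\Gamma(n,R,\epsilon).$$

The proof is in Appendices C and D. A heralded exact protocol with failure probability $\epsilon$ has infidelity at most $\epsilon$, so the bound covers post-selection too.

**Theorem.** Let $1\le R\le n$ and $0\le\epsilon\le1/8$. Any $M$ segments with any weights have an $R$-round merge of infidelity at most $\epsilon$ and size $O(Mn^4\,\Gamma)$. For $M=2$, some inputs require size $\Omega(n^{-5}\,\Gamma)$.

*Proof.* For the upper bound, use Eq. (3), or Proposition 1 with $b=\lceil n/(R+1)\rceil$, whichever is smaller.

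For the lower bound, suppose size $G\ge1$ always suffices. We may assume $G\le2^n$, and $nR\ge6$ since otherwise $\Gamma$ is bounded. Raising $\epsilon$ to $2^{-nR/2}$, if it is smaller, leaves $\Gamma$ unchanged. So we may also assume $\log(1/\epsilon)\le n^2$.

Round each gate to operator-norm precision $\sqrt\epsilon/((R+1)G)$. With the measurement records kept coherently, the final vector moves by at most $\sqrt\epsilon$. The infidelity is then at most $4\epsilon$, and each circuit is described by $s=O(Gn^2)$ bits. Proposition 3 gives $Gn^5\ge c\,\Gamma(n,R,4\epsilon)\ge c\,\Gamma(n,R,\epsilon)/4$. ∎

The number of rounds necessary and sufficient for $\mathrm{poly}(n)$ gates per segment is therefore

$$R=\Theta\!\left(1+\min\left\{\sqrt{\frac{\log(1/\epsilon)}{\log n}},\ \frac n{\log n}\right\}\right).$$

For one, two, three and four rounds, the optimal exponents of $1/\epsilon$ are $1$, $1/3$, $1/6$ and $1/10$.

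### B. Comparison with earlier merges

The table assumes one preparation register per segment. The round count for Ref. [5] is obtained by summing its sequential measurements over the $m$ levels of the tree.

| Method | Input | Output | Rounds | Merge depth |
|---|---|---|---|---|
| Q-MERGE [4] | copies | post-selected | 1, plus herald | $O(Mn+M\log^3m)$ |
| Pairwise [5] | copies | exact | $\Theta(m(n+m))$ | $\Omega(m(n+m))$ |
| QU-MERGE [7] | controlled circuits | exact | 0 | $O(Mn)$ |
| Prop. 1, $b=1$ | copies | exact | $n-1$ | $O(n+m)$ |
| Prop. 1, $b=\lceil\log n\rceil$ | copies | exact | $O(n/\log n)$ | $O(n\log n+m)$ |
| Prop. 2, $R=1$ | copies | infidelity $\epsilon$ | 1 | $O(m+\log^2(n/\epsilon))$ |
| Prop. 2, polynomial size | copies | infidelity $\epsilon$ | $R=\lceil\sqrt{\log(1/\epsilon)/\log n}\rceil$ | $O(R(m+\log^2n))$ |

The logarithmic-depth routing uses standard fan-out techniques and would also benefit Refs. [4, 7]. QU-MERGE remains preferable when the preparation must be inverted.

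### C. Imperfect segments

Errors in the copies do not accumulate with $M$, even when the controller is unaware of them.

**Proposition 4.** If the exact protocol receives independent states with fidelities $F_i$ to $\psi_i$, its output has fidelity at least $(\sum_ip_iF_i)^2$.

*Proof.* Purify copy $k$ as $\tilde\psi_k$. Let $e_k=\langle\psi_k|\tilde\psi_k\rangle$ be the resulting vector on the purifying system, so $\|e_k\|^2=F_k$.

With its records kept, the erasure of $A_k$ is an isometry $W_k$ on the branches $i\ne k$. On branch $k$ it maps $|0^n\rangle$ to $W_k\psi_k$. Projecting the output onto $|\Psi\rangle$ leaves

$$\sum_ip_i\,(W_i\psi_i\otimes e_i)\bigotimes_{k\ne i}W_k\tilde\psi_k .$$

Its overlap with the unit vector $\bigotimes_kW_k\tilde\psi_k$ is $\sum_ip_iF_i$. ∎

## V. Conclusion and Future Work

R-MERGE removes post-selection from single-copy merging for all data. Its trade-off between size, rounds and accuracy is optimal for two segments up to polynomial factors in $n$, and the same cost per segment is achieved for every $M$.

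The results are analytical, and three limitations remain. The constants in Algorithm 1 are large, so Proposition 1 is the relevant protocol for small segments. The hard inputs in Proposition 3 are Haar random, and segments with short known circuits can instead be loaded by Ref. [7]. Finally, we have not shown that the lower bound grows linearly with $M$.

## References

1. S. Aaronson, Nat. Phys. **11**, 291 (2015).
2. M. Möttönen, J. J. Vartiainen, V. Bergholm and M. M. Salomaa, Quantum Inf. Comput. **5**, 467 (2005).
3. P. Yuan and S. Zhang, Quantum **7**, 956 (2023).
4. A. Butterworth, J. Renders and J. Wang, *Q-MERGE*, arXiv:2610.04247.
5. R. Nmaju, F. Speirits and S. Croke, arXiv:2510.08267.
6. I. F. Araujo, D. K. Park, F. Petruccione and A. J. da Silva, Sci. Rep. **11**, 6329 (2021).
7. A. Butterworth, J. Renders and J. B. Wang, *QU-MERGE*, arXiv:2612.49524.
8. M. Oszmaniec, A. Grudka, M. Horodecki and A. Wójcik, Phys. Rev. Lett. **116**, 110403 (2016).
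9. H. Tebyanian and J. Sun, arXiv:2612.44697.
10. J. Walgate, A. J. Short, L. Hardy and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000).
11. M. Gupta, W. He and R. O'Donnell, arXiv:2506.11355.
12. J. Miguel-Ramiro, A. Pirker and W. Dür, arXiv:2005.00020.
13. N. Ailon and B. Chazelle, SIAM J. Comput. **39**, 302 (2009).
14. O. Fawzi, P. Hayden and P. Sen, J. ACM **60**, 44 (2013).
15. J. Batson, D. A. Spielman and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).
16. D. Gale, Pacific J. Math. **7**, 1073 (1957).
17. R. Babbush et al., Phys. Rev. X **8**, 041015 (2018).
18. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge, 2014), Theorem 9.21.
19. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Theorem 5.6.
20. K. P. Costello, T. Tao and V. Vu, Duke Math. J. **135**, 395 (2006).

## Appendix A: Circuit primitives

Fan-out and parity on $L$ bits use trees of size $O(L)$ and depth $O(\log L)$. Intermediate values are always uncomputed.

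*Index conversion.* To decode $m$ bits into one-hot flags, decode the two halves recursively, fan out the results, and take all pairwise ANDs. This has size $O(M)$ and depth $O(m)$. Conversely, each binary digit is the parity of the right children at one level of a parity tree over the flags, at the same total cost. A one-hot state with given amplitudes is prepared by a binary tree of two-qubit rotations.

*SELECT-SWAP.* Let $a_k$ be the one-hot flags. Apply in order

$$S\leftarrow S\oplus\bigoplus_ka_kA_k,\qquad A_k\leftarrow A_k\oplus a_kS\ \ \text{for all }k,\qquad S\leftarrow S\oplus\bigoplus_ka_kA_k.$$

This swaps $S$ with the flagged register, and does nothing if no flag is on. It has size $O(Mn)$ and depth $O(m+\log n)$.

*Multiplexed gates.* By Euler decomposition, a single-qubit gate selected by $k$ control qubits is a product of three diagonal unitaries and fixed single-qubit gates. A diagonal unitary is implemented by decoding, applying phases to the flags, and undoing the decoding. The size is $O(2^k)$ and the depth is $O(k+1)$.

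Any $b$-qubit unit vector is mapped to $|0^b\rangle$ by $b$ such gates, with $b-1,\dots,0$ controls [2]. Adding the flag as a further control gives clearing, with size $O(2^b)$ and depth $O(b^2)$.

## Appendix B: Proof of Lemma 2

Use the circuit $H^{\otimes n}D_2H^{\otimes n}D_1$, where $D_1$ and $D_2$ are independent diagonal matrices of $8n$-wise independent uniform signs. Such signs are given by one bit of a random polynomial of degree less than $8n$ over $\mathbb F_{2^n}$. Evaluating it takes $O(n)$ field multiplications in $O(\log n)$ layers. Each multiplication has size $O(n^2)$ and depth $O(\log n)$.

Fix a unit vector $\phi$ and put $y=H^{\otimes n}D_1\phi$. Index its entries by $(x,z)$, where $z$ has $\ell$ bits, and let $P_z=\sum_x|y_{xz}|^2$. Four-wise independence gives $\mathbb E|y_{xz}|^4\le3/N^2$. Cauchy–Schwarz then gives $\mathbb E\sum_zP_z^2\le3\cdot2^{-\ell}$. With probability at least $7/8$, therefore, $\sum_zP_z^2\le24\cdot2^{-\ell}$. Fix such a $D_1$.

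Let $\xi_{xz}$ be the signs of $D_2$. The probability of outcome $u$ is $2^{\ell-n}T_u$, where

$$T_u=\sum_z\Big|\sum_x(-1)^{u\cdot x}\xi_{xz}y_{xz}\Big|^2 .$$

The quantity $T_u-1$ is a mean-zero polynomial of degree two in the signs. Its variance is at most $2\sum_zP_z^2\le49\cdot2^{-\ell}$.

For degree two, Bonami's inequality states that $\|f\|_q\le(q-1)\|f\|_2$ [18]. For $q=4n$, each term of this moment involves at most $8n$ signs, so the inequality applies here. Markov's inequality gives

$$\Pr\left[|T_u-1|>56n\,2^{-\ell/2}\right]\le2^{-4n}.$$

A union bound over $u$ shows that the circuit fails for $\phi$ with probability at most $1/4$. It works for both given states with probability at least $1/2$. A candidate can be checked classically by fast Hadamard transforms. ∎

## Appendix C: Gaussian estimates

For a matrix $X$ with singular values $\lambda_1\ge\lambda_2\ge\cdots$, put

$$d_D(X)=\Big(\sum_{i>D}\lambda_i^2\Big)^{1/2},\qquad L_D(X)=\sum_{i>D}\lambda_i .$$

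These are the distances from $X$ to the matrices of rank at most $D$, in the Frobenius norm $\|\cdot\|_F$ and the trace norm $\|\cdot\|_1$. The operator norm is written $\|\cdot\|$.

Below, $h,\xi,\zeta$ are independent standard complex Gaussian vectors and $t\ge1$. We use two standard tools.

*Concentration* [19]. An $L$-Lipschitz function of $h$ is within $CL\sqrt t$ of its mean, except with probability $2^{-t}$. In particular, $\|Xh\|\le\|X\|_F+C\sqrt t\,\|X\|$ with the same exception.

*Decoupling* [20]. Let $P$ map into a normed space and have the form $P(h)=\mathcal B(h,h)+(\text{real-affine terms})$, with $\mathcal B$ symmetric and real-bilinear. Then

$$\Pr[\|P(h)\|<z]^4\le\Pr[\|\mathcal B(\xi,\zeta)\|<2z]. \tag{4}$$

To see this, write $h=(x+y)/\sqrt2$ and take independent copies $x',y'$. By two applications of Cauchy–Schwarz, the event holds for all four pairs with probability at least the left side. The alternating sum of the four values is $\mathcal B(x-x',y-y')$, which is distributed as $2\mathcal B(\xi,\zeta)$.

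**Lemma 3.** For any fixed $X$ and $y$, $\Pr[\|Xh-y\|^2<d_D(X)^2/2]\le2^{-D}$.

*Proof.* Assume $\lambda_D>0$, as otherwise the event is empty, and set $\alpha=\lambda_D^{-2}$. Gaussian integration, together with $1+x\ge2^x$ on $[0,1]$, gives

$$\mathbb E\,e^{-\alpha\|Xh-y\|^2}\le\prod_i(1+\alpha\lambda_i^2)^{-1}\le2^{-D}\,2^{-\alpha d_D(X)^2}.$$

Apply Markov's inequality and use $\ln2>1/2$. ∎

**Lemma 4.** Let $H_u$ be Hermitian matrices and $a_u$ real-affine real-valued functions. Put $Q=\sum_u|H_u|$ and $T=\operatorname{tr}Q$. If $\|Q\|\le T/\kappa$ with $\kappa\ge t$, then except with probability $2^{-t}$,

$$\sum_u\|H_u\|_F\le6\sum_u|h^\dagger H_uh+a_u(h)|+CT\sqrt{t/\kappa}.$$

*Proof.* Let $f(\xi,\zeta)=\sum_u|\mathrm{Re}\,\xi^\dagger H_u\zeta|$. By Cauchy–Schwarz, $f(\xi,\zeta)\le\|Q^{1/2}\xi\|\,\|Q^{1/2}\zeta\|$. With high probability $\|Q^{1/2}\zeta\|\le C\sqrt T$. For such $\zeta$, the seminorm $f(\cdot,\zeta)$ is $CT/\sqrt\kappa$-Lipschitz, and its mean is $\pi^{-1/2}\sum_u\|H_u\zeta\|$.

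The function $\zeta\mapsto\sum_u\|H_u\zeta\|$ is $T/\sqrt\kappa$-Lipschitz, since

$$\sum_u\|H_uz\|\le\sum_u\|H_u\|^{1/2}\,\big\||H_u|^{1/2}z\big\|\le\sqrt{T\|Q\|}\,\|z\|.$$

Moreover $\mathbb E\|H_u\zeta\|^2=\|H_u\|_F^2$ and $\mathbb E\|H_u\zeta\|^4\le2\|H_u\|_F^4$. Hölder's inequality gives $\mathbb E\|H_u\zeta\|\ge\|H_u\|_F/\sqrt2$.

Apply concentration to $\|Q^{1/2}\zeta\|$, to $\sum_u\|H_u\zeta\|$, and to $f(\cdot,\zeta)$, each with failure probability $2^{-4t}/3$. Except with probability $2^{-4t}$,

$$f(\xi,\zeta)\ge(2\pi)^{-1/2}\sum_u\|H_u\|_F-CT\sqrt{t/\kappa}.$$

Now use Eq. (4) with the $\ell_1$ norm, noting that $2\sqrt{2\pi}<6$. ∎

## Appendix D: Proof of Proposition 3

We track how far the accumulated measurement operator is from a specified multiple of the identity plus a low-rank matrix. This distance is large at the start and small at the end of an accurate merge. One round can reduce it only by a limited factor.

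### 1. Setup

Take $\psi_0=|0^n\rangle$ and $\psi_1=\psi=g/\|g\|$. Here $g\in\mathbb C^N$ is a standard complex Gaussian conditioned on the shell

$$\big|\,\|g\|^2/N-1\big|\le\epsilon .$$

The shell has probability at least $c\epsilon$. Indeed, by Stirling's formula the Gamma density of $\|g\|^2/N$ is at least $c\sqrt N$ on $[1,1+N^{-1/2}]$.

Write $\perp\,=|0^n\rangle|0\rangle$, and identify $x\in\mathbb C^N$ with $x\otimes|1\rangle$ in the output space. The target is $(\perp+\,\psi)/\sqrt2$. Fix the classical randomness so that the mean infidelity is at most $\epsilon$, and purify the processor's operations.

A node $v$ at level $j$ is a history of $j$ messages and $j$ outcomes. Let $K_v$ be its Kraus operator on $\mathbb C^N$, multiplied by $N^{-1/2}$. Set

$$E_v=K_v^\dagger K_v,\qquad \omega_v=\operatorname{tr}E_v,\qquad q_v=g^\dagger E_vg .$$

The root has $E=I/N$. For each next message $a$, the children $u$ of $(v,a)$ satisfy $\sum_uE_u=E_v$. At level $R$, the last message selects an isometry. None of these matrices depends on $g$, which determines only the messages actually sent.

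Let $\langle\cdot\rangle_j$ denote the sum over the level-$j$ nodes consistent with the controller's strategy on $g$, averaged over $g$. Then $\langle\omega\rangle_j=1$ and $\langle q\rangle_j\le3/2$. Define

$$\Phi_D(v)=L_D\!\left(E_v-\frac{q_v}{2N}I\right),$$

$$t=2(R+1)s+4\lceil\log(1/\epsilon)\rceil,\qquad \Lambda=\lceil C_0t\log(1/\epsilon)\rceil,$$

where $C_0\ge18$ is a sufficiently large constant. It suffices to show $\Lambda\ge c\,\Gamma$. This is immediate if $\Lambda^{R+1}>N/4$, so assume $\Lambda^{R+1}\le N/4$.

Say that a bound on $\Phi_D(v)$ holds *typically* if, for each fixed $(v,a)$, it fails only on a subset of the shell of Gaussian measure at most $C2^{-t}$.

Such failures are negligible on average. We have $\Phi_D(v)\le\omega_v+q_v/2$, and $\mathbb Eq_v^2\le2\omega_v^2$ before conditioning. The sum of $\omega_v$ over all pairs $(v,a)$ at one level is at most $2^{(R+1)s}$. By Cauchy–Schwarz, failures contribute at most

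$$C\epsilon^{-1}2^{-t/2}2^{(R+1)s}\le C\epsilon \tag{5}$$

to $\langle\Phi_D\rangle_j$.

### 2. The end of the protocol

Fix $(v,a)$ at level $R$, and let $K$ include the final isometry. Let $\eta$ be the squared norm of the component of $Kg$ orthogonal to the target. Put $\theta^2=\eta+\epsilon q_v$. The accuracy assumption gives $\langle\theta^2\rangle_R\le3\epsilon$.

**Lemma 5.** Typically, $\Phi_{18t}(v)\le C\theta(\sqrt{q_v}+\theta)$.

*Proof.* Let $V=(\langle\perp|\otimes I)K$, which maps into the discarded system. Write $Kg$ as the target tensored with a vector $e$, plus an error of norm $\sqrt\eta$. Then $\|Vg-e/\sqrt2\|\le\sqrt\eta$, so

$$\|Kg-(\perp+\,\psi)\otimes Vg\|\le3\sqrt\eta. \tag{6}$$

On the shell, $\|\psi-g/\sqrt N\|\le\epsilon$. Since $\|Vg\|\le\sqrt{q_v}$, the quadratic map

$$P(g)=Kg-(\perp+\,g/\sqrt N)\otimes Vg$$

satisfies $\|P(g)\|\le C\theta$ there.

*First, $V$ is nearly of low rank.* The bilinear part of $P$ is

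$$\mathcal B(\xi,\zeta)=-\frac{\xi\otimes V\zeta+\zeta\otimes V\xi}{2\sqrt N}.$$

Projecting the first factor orthogonally to $\zeta$ gives $\|\mathcal B\|\ge\|\xi_\perp\|\,\|V\zeta\|/(2\sqrt N)$, where $\xi_\perp$ is the projected $\xi$.

Apply Lemma 3 twice with $D=4t\le N/4$. Except with probability $2\cdot2^{-4t}$, we have $\|\xi_\perp\|^2\ge N/4$ and $\|V\zeta\|^2\ge d_{4t}(V)^2/2$. By Eq. (4), typically

$$d_{4t}(V)\le12\|P(g)\|\le C\theta .$$

Let $\Pi$ be the projector that removes the top $8t$ right singular vectors of $V$. Then $\|V\Pi\|_F\le d_{4t}(V)$ and $\|V\Pi\|\le d_{4t}(V)/\sqrt{4t}$. Concentration gives $\|V\Pi g\|\le C\theta$ typically.

*Second, $K$ is nearly an identity plus a low-rank matrix.* Put $y=V(I-\Pi)g$ and define $Jx=x\otimes y/\sqrt N$. The preceding bounds give

$$\|(K-J)g-\perp\otimes\,y\|\le C\theta.$$

Under the Gaussian measure, conditioning on $(I-\Pi)g$ fixes $y$ and $J$ and leaves $\Pi g$ Gaussian. Lemma 3 then shows that typically $d_t((K-J)\Pi)\le C\theta$. Hence

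$$K=J+Z+W,\qquad \operatorname{rank}Z\le9t,\qquad \|W\|_F\le C\theta .$$

We have $J^\dagger J=\|y\|^2I/N$ and $\|J\|_F=\|y\|$. Equation (6) also gives $\big|\sqrt{q_v}-\sqrt2\|y\|\big|\le C\theta$.

Compressing $E_v-q_vI/(2N)$ to $\ker Z$ changes it by a matrix of rank at most $18t$. The compression has trace norm at most

$$2\|y\|\,\|W\|_F+\|W\|_F^2+\big|\,\|y\|^2-q_v/2\big|\le C\theta(\sqrt{q_v}+\theta).\qquad∎$$

### 3. One round

**Lemma 6.** Let $1\le D\le N/4$ and fix $(v,a)$, with children $u$. Put $Y=\sum_u\Phi_D(u)$. Typically,

$$\Phi_{\Lambda D}(v)\le C\sqrt D\,(Y+\epsilon\omega_v).$$

*Proof.* Let $\beta_u/N$ be a median eigenvalue of $E_u$, so that $0\le\beta_u\le2\omega_u$. Put $H_u=E_u-\beta_uI/N$.

At least $N/2$ eigenvalues of $E_u-q_uI/(2N)$ have modulus at least $|\beta_u-q_u/2|/N$. Since $D\le N/4$, this gives the first inequality below. The other two follow from it, the last on the shell:

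$$|\beta_u-q_u/2|\le4\Phi_D(u),\qquad L_D(H_u)\le5\Phi_D(u),\qquad |g^\dagger H_ug-\beta_u|\le8\Phi_D(u)+2\epsilon\omega_u. \tag{7}$$

We construct a projector $\Pi$ that does not depend on $g$. Put

$$Q=\sum_u|\Pi H_u\Pi|,\qquad T=\operatorname{tr}Q,\qquad \kappa=C_1Dt,$$

where the constant $C_1\ge1$ is fixed below. Start with $\Pi=I$, for which $T\le3\omega_v$. While $T>\epsilon\omega_v$ and $\|Q\|>T/\kappa$, remove a top eigenvector of $Q$ from the range of $\Pi$.

For Hermitian $X$ and a projector $\Pi'$, we have $\|\Pi'X\Pi'\|_1\le\operatorname{tr}(\Pi'|X|)$. Each removal therefore lowers $T$ by at least $\|Q\|>T/\kappa$. The process stops after at most $\lceil\kappa\ln(3/\epsilon)\rceil$ steps, which is at most $\Lambda D/2$ when $C_0$ is large enough in terms of $C_1$.

Compression by $\Pi$ thus changes a matrix by rank at most $\Lambda D$. Since

$$E_v-\frac{q_v}{2N}I=\sum_uH_u+\sum_u\left(\beta_u-\frac{q_u}2\right)\frac IN,$$

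Eq. (7) gives $\Phi_{\Lambda D}(v)\le T+4Y$. If $T\le\epsilon\omega_v$, we are done.

Otherwise $\|Q\|\le T/\kappa$. Condition on $(I-\Pi)g$ and apply Lemma 4 to the matrices $\Pi H_u\Pi$ and the polynomials $g^\dagger H_ug-\beta_u$. Use $\|X\|_1\le\sqrt D\|X\|_F+L_D(X)$ and $L_D(\Pi H_u\Pi)\le L_D(H_u)$, together with Eq. (7). Typically,

$$T\le6\sqrt D\,(8Y+2\epsilon\omega_v)+CT\sqrt{Dt/\kappa}+5Y .$$

Choose $C_1$ so that the middle term is at most $T/2$, and rearrange. ∎

### 4. Combining the rounds

Let $D_j=\Lambda^{R+1-j}$ and $\phi_j=\langle\Phi_{D_j}\rangle_j$. Since $D_R\ge18t$, Lemma 5, Cauchy–Schwarz and Eq. (5) give $\phi_R\le C\sqrt\epsilon$. Lemma 6 and Eq. (5) give

$$\phi_{j-1}\le C\sqrt{D_j}\,(\phi_j+\epsilon),\qquad 1\le j\le R .$$

At the root, $\Phi_{D_0}=(1-D_0/N)\,|1-q/2|\ge3/16$, because $D_0\le N/4$ and $q\le3/2$. Iterating the recursion gives

$$\frac3{16}\le C^{R+1}\sqrt\epsilon\prod_{j=1}^R\sqrt{D_j}=C^{R+1}\sqrt\epsilon\;\Lambda^{R(R+1)/4}.$$

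Thus $\Lambda\ge c\,\epsilon^{-2/(R(R+1))}$, with $c$ independent of $R$. This proves Proposition 3. ∎
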